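\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}{\mathbf r}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{A short proof of the bipartiteness threshold\\ for random regular triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeCamillis and Gao proved that a random $d$-regular triangle-free graph on an even number $n$ of vertices becomes bipartite at $d=\frac{\sqrt3}{2}\sqrt{n\log n}$. We give a short, self-contained proof of their theorem for the whole range $2\le d\le n/2$. It uses neither asymptotic enumeration by degree sequence nor any earlier result on random triangle-free graphs.
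\end{abstract}

\section{Introduction}

Every bipartite graph is triangle-free, and a classical theorem of Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} says that almost every triangle-free graph is bipartite. Whether this remains true at a prescribed density depends on the density. Let $T_{n,m}$ and $T_{n,d}$ be uniformly random triangle-free graphs on $[n]$, the first with $m$ edges and the second $d$-regular. We ask when they are asymptotically almost surely (a.a.s.) bipartite.

\subsection{The irregular setting}

Pr\"omel and Steger~\cite{PS} were the first to study this question for $T_{n,m}$. {\L}uczak~\cite{Luc} showed that if $m\gg n^{3/2}$, then a.a.s.\ some cut contains all but $o(m)$ of the edges. His proof uses sparse regularity, and a later proof uses hypergraph containers~\cite{BMS}. Building on his theorem, Osthus, Pr\"omel, and Taraz~\cite{OPT} located the sharp threshold for bipartiteness at $m=\frac{\sqrt3}{4}n^{3/2}\sqrt{\log n}$. Balogh, Morris, Samotij, and Warnke~\cite{BMSW} extended this to larger cliques, and Jenssen, Perkins, and Potukuchi~\cite{JPP} described $T_{n,m}$ precisely at and somewhat below the threshold.

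\subsection{The regular setting}

These results do not pass to $T_{n,d}$ by conditioning. Near the threshold, regularity has probability $\exp(-\Theta(n\log n))$, whereas being non-bipartite is only polynomially unlikely. DeCamillis and Gao showed that the threshold is nevertheless the same.

\begin{thm}[\cite{DG}]\label{thm:main}
Fix $\eps>0$ and let $n\to\infty$ through the even integers. Then
\[
\P[T_{n,d}\text{ is bipartite}]\to
\begin{cases}
0&\text{if }\ 2\le d\le(1-\eps)\frac{\sqrt3}{2}\sqrt{n\log n},\\[2pt]
1&\text{if }\ (1+\eps)\frac{\sqrt3}{2}\sqrt{n\log n}\le d\le n/2.
\end{cases}
\]
\end{thm}

Theirs is the only proof that we know of. It relies on {\L}uczak's argument, on several lemmas of~\cite{OPT}, on bounds of Pr\"omel and Steger, on asymptotic enumeration by degree sequence (in particular~\cite{LW}), and on conditional edge probabilities~\cite{LMT}. Its main count is divided among six lemmas, according to $d$ and to the number and arrangement of the edges outside a maximum cut.

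\subsection{Our contribution}

We prove Theorem~\ref{thm:main} using no tool deeper than Janson's inequality. The main simplification is to treat the degree constraints and the triangle constraints separately. A transfer lemma (Lemma~\ref{lem:transfer}) removes the degree constraints at the cost of a constant factor for each edge outside the cut, which does not move the threshold. The triangle constraints are then handled by one calculation in a binomial random graph. We also obtain the regular analogue of {\L}uczak's theorem from a short greedy argument. Section~\ref{sec:overview} says which ideas come from earlier work.

\subsection{Open questions}

We do not address the conjectures of~\cite{DG} on odd $n$, longer odd cycles, and larger cliques. It would also be interesting to find the limiting probability of bipartiteness inside the critical window, as was done for $T_{n,m}$ in~\cite{JPP}. The constant lost in Lemma~\ref{lem:transfer} prevents us from doing so.

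\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is even and sufficiently large, and
\[
N=\frac n2,\qquad p=\frac dN,\qquad z=\frac p{1-p},\qquad \lambda=dp=\frac{2d^2}{n}.
\]
The threshold in Theorem~\ref{thm:main} is $\lambda=\frac32\log n$. We may assume that $\eps<1$. All estimates are uniform over the stated ranges of $d$, so different ranges can be treated separately. The letter $C\ge1$ denotes a constant that may change from line to line. We write $\Gamma_G(\cdot)$ for the neighbourhood of a vertex or a set. Let $\cT$ be the set of $d$-regular triangle-free graphs on $[n]$, and let $\cB\subseteq\cT$ consist of the bipartite ones. For the rest of this section assume that
\begin{equation}\label{eq:range}
\log^2n\le d\le 2n/5,\qquad\text{so that }p\le4/5\text{ and }z\le5p.
\end{equation}

A binomial variable $Z$ with mean $\mu$ and variance $\sigma^2$ satisfies Chernoff's bound $\P[Z\le\mu/2]\le e^{-\mu/8}$. By Stirling's formula, $\P[Z=k]=O((1+\sigma^2)^{-1/2})$ for every integer $k$, and $\P[Z=k]=\Theta(1/\sigma)$ if $|k-\mu|\le1$ and $\sigma$ is large. We use Janson's inequality in the following form.

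\begin{thm}[{\cite[Theorem 2.18]{JLR}}]\label{thm:janson}
Let $R$ be a random subset of a finite set, with elements included independently, and let $Q_1,\dots,Q_k$ be subsets of that set. Put $\mu=\sum_i\P[Q_i\subseteq R]$ and $\bar\Delta=\sum\P[Q_i\cup Q_j\subseteq R]$, where the latter sum is over ordered pairs $(i,j)$ with $Q_i\cap Q_j\ne\emptyset$, including $i=j$. Then $R$ contains no $Q_i$ with probability at most $\exp(-\mu^2/\bar\Delta)$.
\end{thm}

For $K>0$ and $0<\xi\le1$, summing over graphs $F$ on $[n]$ gives
\begin{equation}\label{eq:sparse}
\sum_{F:\,e(F)\le\xi dn}(Kp)^{e(F)}\le\xi^{-\xi dn}(1+\xi Kp)^{\binom n2}\le\exp\big[\xi\big(K+\log(1/\xi)\big)dn\big].
\end{equation}

\subsection{Bipartite graphs with given degrees}

Let $g(\br,\bc)$ be the number of $0$--$1$ matrices with row sums $\br$ and column sums $\bc$, and let $\be_j$ be the $j$th unit vector. The next lemma is standard, and is also used in~\cite{DG}.

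\begin{lem}\label{lem:balance}
If $c_j>c_k$, then $g(\br,\bc-\be_j+\be_k)\ge g(\br,\bc)$. The same holds for rows.
\end{lem}

\begin{proof}
Fix the other columns in a way that can be completed with sums $(\br,\bc)$. This determines the rows having exactly one $1$ in columns $j,k$. Some number $u$ of these $1$s must go in column $j$, and the other $v<u$ in column $k$. The number of completions changes from $\binom{u+v}{u}$ to $\binom{u+v}{u-1}$, which is no smaller.
\end{proof}

An integer vector is \emph{balanced} if its entries differ by at most $1$. By Lemma~\ref{lem:balance}, for $a\times b$ matrices with $m$ ones, $g(\br,\bc)$ is largest when $\br$ and $\bc$ are both balanced. Call this largest value $g(a,b,m)$, and put
\[
\psi(a,b,m)=g(a,b,m)\Big/\binom{ab}{m},\qquad g_0=g(N,N,Nd),\qquad \pi_0=g_0z^{Nd}(1-p)^{N^2}.
\]
Let $G_{A,B,q}$ contain each pair between $A$ and $B$ independently with probability $q$. If $|A|=|B|=N$, then $g_0$ counts the $d$-regular bipartite graphs on $(A,B)$, and $\pi_0$ is the probability that $G_{A,B,p}$ is one of them. Conditioning on the number of edges gives
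\begin{equation}\label{eq:pi}
\pi_0=\Theta\big(\psi(N,N,Nd)/\sqrt{Nd}\,\big).
\end{equation}

\begin{lem}\label{lem:crude}
Assume~\eqref{eq:range}. Then $\pi_0\ge(Cd)^{-N}$.
\end{lem}

\begin{proof}
Choose $Nd$ edges of $K_{N,N}$ uniformly at random. Each degree has mean $d$ and variance at most $d$, and no degree sequence has probability greater than $\psi(N,N,Nd)$. By Jensen's inequality,
\[
e^{-n}\le\E\exp\Big[-\sum_v\frac{(\deg v-d)^2}{d}\Big]\le\psi(N,N,Nd)\Big(\sum_{i\in\mathbb Z}e^{-i^2/d}\Big)^n\le\psi(N,N,Nd)\,(3\sqrt d)^n.
\]
Now apply~\eqref{eq:pi}.
\end{proof}

\subsection{Removing the degree constraints}

A \emph{defect graph} for a partition $(A,B)$ of $[n]$ is a graph $D$ each of whose edges lies inside $A$ or inside $B$. Let $V(D)$ be its set of non-isolated vertices, and let $\cH_D$ be the set of bipartite graphs $H$ on $(A,B)$ for which $D\cup H$ is $d$-regular. If $\cH_D\ne\emptyset$, then $d|A|-2e(D[A])=d|B|-2e(D[B])$, and so
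\begin{equation}\label{eq:sizes}
\big||A|-N\big|\le e(D)/d\le|V(D)|.
\end{equation}
Let $H^\eta$ be obtained from $H$ by deleting each edge independently with probability $\eta$.

\begin{lem}\label{lem:transfer}
Assume~\eqref{eq:range} and fix $0<\eta\le1/2$. Let $D$ be a defect graph for $(A,B)$, where $|A|,|B|\ge0.9N$, and let $W\supseteq V(D)$ be a non-empty set of vertices. Let $\cE$ be a property of bipartite graphs on $(A,B)$ that depends only on the edges meeting $W$. Then
\[
\sum_{H\in\cH_D}\P[H^\eta\in\cE]\le C^{|W|}\,z^{e(D)}\,g_0\,\P[G_{A,B,(1-\eta)p}\in\cE],
\]
where $C$ depends only on $\eta$.
\end{lem}

The proof is in Section~\ref{sec:transfer}. Here is a first application.

\begin{lem}\label{lem:conn}
Assume~\eqref{eq:range} and let $|A|=|B|=N$. All but $e^{-\Omega(d)}g_0$ of the $d$-regular bipartite graphs on $(A,B)$ are $5$-edge-connected. Consequently $|\cB|\sim\frac12\binom nNg_0$.
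\end{lem}

\begin{proof}
Let $W$ be a set of $w$ vertices, $1\le w\le N$. The number of pairs in $A\times B$ with exactly one end in $W$ is $wN-2|W\cap A||W\cap B|\ge wN/2$. Apply Lemma~\ref{lem:transfer} with $D$ empty, $\eta=1/2$, and $\cE$ the property that at most four edges leave $W$. This property survives edge deletion, so by Chernoff's bound at most $C^we^{-wd/32}g_0$ of the regular graphs have it. Summing over $W$ proves the first assertion. The second follows because every graph in $\cB$ has at least two ordered bipartitions, all with equal parts, and a connected one has exactly two.
\end{proof}

\section{Proof of the 0-statement of Theorem~\ref{thm:main}}\label{sec:zero}

We show that $|\cT|/|\cB|\to\infty$ by switching bipartite graphs into non-bipartite ones.

\subsection{Small degrees}

Suppose that $2\le d\le\log^2n$, and fix an odd $\ell\ge5$. We insert an $\ell$-cycle, using a switching of the kind found in~\cite{MWW}. In $G\in\cB$, choose paths $u_iv_iw_i$, $i\in\mathbb Z_\ell$, whose centres $v_i$ are pairwise at distance greater than $\ell+2$. Since $d^{\ell+3}=o(n)$, there are $(1-o(1))(nd(d-1))^\ell$ choices. Delete the edges of these paths, and add the new edges $v_iv_{i+1}$ and $w_iu_{i+1}$ for all $i$. The result is a $d$-regular graph $G'$.

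Consider an odd cycle of length at most $\ell$ in $G'$. It uses a new edge, and between consecutive new edges it follows a path of $G$, possibly trivial, with both ends in the same triple $\{u_i,v_i,w_i\}$. Such a path has odd length exactly when just one of its ends is a centre. No new edge joins a centre to a non-centre, so an even number of the paths are odd. The number of new edges on the cycle is therefore odd. They trace a closed walk in $\mathbb Z_\ell$ with steps $\pm1$, so there are at least $\ell$ of them. Hence the cycle consists of new edges only, and it is $v_1\cdots v_\ell$.

Thus $G'$ has odd girth $\ell$ and a unique $\ell$-cycle. Given $G'$, there are $2\ell$ choices for the sequence $(v_i)$ and at most $(nd)^\ell$ choices for the ordered edges $w_iu_{i+1}$, and these determine $G$. So at least $(1-o(1))|\cB|/(2\ell)$ members of $\cT$ have odd girth $\ell$. The sum of $1/(2\ell)$ over odd $\ell\ge5$ diverges, which gives $|\cT|/|\cB|\to\infty$.

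\subsection{Larger degrees}

Suppose that $\log^2n\le d\le(1-\eps)\frac{\sqrt3}2\sqrt{n\log n}$. As in~\cite{DG}, we count graphs with one defect edge on each side. Fix $(A,B)$ with $|A|=|B|=N$, and let $H$ be a uniformly random $d$-regular bipartite graph on $(A,B)$. Call $(a,a',b,b')\in A^2\times B^2$ \emph{induced} if its vertices are distinct and span exactly the edges $ab$ and $a'b'$. Call it \emph{useful} if, in addition, $\Gamma_H(a)\cap\Gamma_H(a')=\Gamma_H(b)\cap\Gamma_H(b')=\emptyset$. The number of induced quadruples is always between $Nd(Nd-2d^2)$ and $(Nd)^2$.

Condition on a given quadruple being induced. The remaining neighbours of each of its vertices form a $(d-1)$-subset of an $(N-2)$-set. A choice of these four subsets that makes the quadruple useful leaves balanced degrees for the rest of $H$. By Lemma~\ref{lem:balance}, it has at least as many completions as any other choice. So the quadruple is useful with conditional probability at least $\theta^2$, where
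\[
\theta=\binom{N-d-1}{d-1}\Big/\binom{N-2}{d-1}\ge\Big(1-\frac d{N-d}\Big)^d=e^{-(1+o(1))\lambda}\ge n^{-\frac32(1-\eps)}.
\]
Note that $Nd\theta\to\infty$: this follows from the last bound if $d\ge\sqrt n$, and from $\lambda\le2$ otherwise. Also $e^{-\Omega(d)}=o(\theta^2)$. Summing over $A$ and using Lemma~\ref{lem:conn}, we find at least
\[
(1-o(1))\binom nNg_0(Nd\theta)^2=\omega(|\cB|)
\]
choices of $A$, a $5$-edge-connected $H$, and a useful quadruple in $H$.

For each choice, $G'=H-ab-a'b'+aa'+bb'$ belongs to $\cT$. Let $\{A',B'\}$ be any partition other than $\{A,B\}$. At least three edges of $H-ab-a'b'$ leave the set $A\triangle A'$, and each of them lies inside $A'$ or $B'$. Hence $\{A,B\}$ is the unique maximum cut of $G'$. So $G'$ determines $\{A,B\}$ and the edges $aa'$ and $bb'$, and it arises from at most eight choices. Again $|\cT|/|\cB|\to\infty$. \qed

\section{Proof of the 1-statement of Theorem~\ref{thm:main}}\label{sec:one}

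If $d>2n/5$ then $\cT=\cB$, by the following argument for the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}. A shortest odd cycle in a graph of $\cT$ has length $\ell\ge5$. No vertex has three neighbours on it, as that would give a shorter odd cycle. Hence $5d\le\ell d\le2n$. We may therefore assume that
\begin{equation}\label{eq:assume}
(1+\eps)\tfrac{\sqrt3}2\sqrt{n\log n}\le d\le2n/5,\qquad\text{and we put }\ \eta=\eps/100,\quad q=(1-\eta)p.
\end{equation}

\subsection{Borrowed ideas and new ones}\label{sec:overview}

The outline is that of~\cite{OPT,DG}: discard the graphs that are far from bipartite, and then sum over the defect graphs of a maximum cut. A defect edge has about $n^2$ possible positions and weight about $p$, and it avoids all triangles with probability about $e^{-\lambda}$. The product of these is small once $\lambda$ exceeds $\frac32\log n$ by a constant factor.

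Applying Janson's inequality to a bounded-degree subgraph of the defect graph, called a torso, and using expansion for the other defect edges are ideas of~\cite{OPT}; see also~\cite{BMSW}. Holding back a few edges at the defect vertices in order to correct their degrees is an idea of~\cite{DG}, and it underlies Lemma~\ref{lem:transfer}. In proving that lemma we relate edge probabilities to ratios of counts for neighbouring degree sequences, as Liebenau and Wormald~\cite{LW} do with much greater precision. Section~\ref{sec:far} uses the graph containers of Kleitman and Winston~\cite{KW}, in Sapozhenko's form~\cite{Sap}, and sums over fingerprints as in~\cite{BMS}. The step-by-step exposure in Claim~\ref{clm:exc} follows an argument of Gerke, Kohayakawa, R\"odl, and Steger~\cite{GKRS}.

Three things are different here. Lemma~\ref{lem:transfer} holds for every defect graph and every local property, so degrees are dealt with only once. Regularity bounds the size of the containers directly, so no stability theorem is needed. Finally, all failures of expansion are charged to one random variable that does not depend on the defect graph, so large and small torsos need not be distinguished.

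\subsection{Large and small defect graphs}

Call a graph on $[n]$ \emph{$\delta$-far} if every partition $(A,B)$ has more than $\delta dn$ edges inside its parts.

\begin{lem}\label{lem:far}
Assume~\eqref{eq:assume} and fix $0<\delta<1$. The number of $\delta$-far graphs in $\cT$ is $o(g_0)$.
\end{lem}

For a defect graph $D$, let $\cE_D$ be the set of bipartite graphs $R$ on $(A,B)$ such that $D\cup R$ is triangle-free and every vertex of $V(D)$ has degree at least $d/5$ in $R$. This property depends only on the edges meeting $V(D)$.

\begin{lem}\label{lem:near}
Assume~\eqref{eq:assume} and fix $K\ge1$. There is a constant $0<\delta\le\eta/2$ such that, uniformly over partitions with $|A|,|B|\ge(1-\eta)N$,
\[
\sum_{D:\,1\le e(D)\le\delta dn}(Kp)^{e(D)}\,\P[G_{A,B,q}\in\cE_D]=O(n^{-\eps}),
\]
where the sum is over defect graphs for $(A,B)$.
\end{lem}

These two lemmas are the subject of Sections~\ref{sec:far} and~\ref{sec:near}.

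\subsection{Completing the proof}

Take $C=C(\eta)$ from Lemma~\ref{lem:transfer}, put $K=10C^2$, and take $\delta$ from Lemma~\ref{lem:near}. By Lemma~\ref{lem:far}, it suffices to count the graphs $G\in\cT\setminus\cB$ that are not $\delta$-far.

Choose a maximum cut $(A,B)$ of such a graph, and write $G=D\cup H$ with $H\in\cH_D$. Then $1\le e(D)\le\delta dn$. By~\eqref{eq:sizes}, $|A|=N+i$ with $|i|\le\min\{e(D),\eta N\}$. Since the cut is maximum, $H$ has minimum degree at least $d/2$, so Chernoff's bound gives $\P[H^\eta\in\cE_D]\ge1-ne^{-\Omega(d)}\ge1/2$. By Lemma~\ref{lem:transfer} with $W=V(D)$, the number of graphs $G$ giving a particular triple $(A,B,D)$ is at most
\[
2C^{2e(D)}(5p)^{e(D)}g_0\,\P[G_{A,B,q}\in\cE_D]\le2^{1-|i|}g_0\,(Kp)^{e(D)}\,\P[G_{A,B,q}\in\cE_D].
\]
Sum over $D$ using Lemma~\ref{lem:near}, and then over $A$. By Lemma~\ref{lem:conn}, the total is at most
\[
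O(n^{-\eps})\,g_0\sum_i2^{-|i|}\binom n{N+i}=O(n^{-\eps})\,|\cB|.
\]
Hence $|\cT|=(1+o(1))|\cB|$. \qed

\section{Large defects: proof of Lemma~\ref{lem:far}}\label{sec:far}

Let $G\in\cT$ be $\delta$-far. We find a sparse subgraph of $G$ that confines all of $G$ to a set of at most $(1-\delta)N^2$ pairs.

By regularity, the partition $(U,[n]\setminus U)$ has exactly $2e(G[U])+d(N-|U|)$ edges inside its parts. Hence $e(G[U])\ge\delta dn/4$ whenever $|U|\ge(1-\delta)N$. Keep each edge of $G$ independently with probability $\sqrt n/d$. By Markov's inequality, Chernoff's bound, and a union bound over $U$, there is a subgraph $G_0\subseteq G$ with at most $n^{3/2}$ edges such that
\begin{equation}\label{eq:sample}
e(G_0[U])\ge\delta n^{3/2}/8\qquad\text{whenever }|U|\ge(1-\delta)N.
\end{equation}

Put $\ell=\delta\sqrt n/4$. For each vertex $v$, start with $F_v=\emptyset$. As long as some $u\in\Gamma_G(v)$ satisfies $|\Gamma_{G_0}(u)\setminus\Gamma_{G_0}(F_v)|\ge\ell$, add such a $u$ to $F_v$. This stops with $|F_v|\le n/\ell$. Define
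\[
U_v=\big\{u\notin\Gamma_{G_0}(F_v):\ |\Gamma_{G_0}(u)\setminus\Gamma_{G_0}(F_v)|<\ell\big\}.
\]
The set $\Gamma_G(v)$ is independent, so it is contained in $U_v$. All degrees in $G_0[U_v]$ are less than $\ell$, so~\eqref{eq:sample} gives $|U_v|<(1-\delta)N$. Therefore $G$ is a subgraph of
\[
Q=\{uv:\ u\in U_v\text{ and }v\in U_u\},\qquad\text{and}\quad e(Q)\le(1-\delta)N^2.
\]

Let $F\subseteq G$ consist of $G_0$ and all edges $uv$ with $u\in F_v$. Label each edge $uv$ of $F$ with three bits, recording whether $uv\in G_0$, whether $u\in F_v$, and whether $v\in F_u$. The labelled graph $F$ determines $Q$, and $e(F)\le(1+4/\delta)n^{3/2}=o(dn)$. For a given labelled $F$, the sum of $z^{e(G)}$ over all $G$ with $F\subseteq G\subseteq Q$ is at most $z^{e(F)}(1+z)^{e(Q)}$. So if $f$ is the number of $\delta$-far graphs in $\cT$, then~\eqref{eq:sparse} with $K=40$ gives
\[
fz^{Nd}\le(1+z)^{(1-\delta)N^2}\sum_F(8z)^{e(F)}\le(1-p)^{-(1-\delta)N^2}e^{o(dn)}.
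\]
On the other hand, $g_0z^{Nd}=\pi_0(1-p)^{-N^2}$, and $\pi_0=e^{-o(dn)}$ by Lemma~\ref{lem:crude}. Thus $f/g_0\le e^{-\delta Nd+o(dn)}=o(1)$. \qed

\section{Small defects: proof of Lemma~\ref{lem:near}}\label{sec:near}

Choose $\gamma>0$, and then $0<\delta\le\eta/2$, so small that
\begin{equation}\label{eq:constants}
8K\gamma\le\eta^2,\qquad e^{2K/\eta}(13\gamma)^{1/20}\le\tfrac12,\qquad\delta\big(K+\log(1/\delta)\big)\le\gamma^3.
\end{equation}
Let $R\sim G_{A,B,q}$. A pair of vertices on the same side is \emph{open} if it has no common neighbour in $R$. A vertex is \emph{exceptional} if it has degree at least $d/5$ in $R$ and lies in more than $2\gamma n$ open pairs. Let $Y$ be the number of exceptional vertices, and let $Y^*=\min\{Y,\lfloor\gamma^3n\rfloor\}$.

\begin{claim}\label{clm:exc}
For every integer $1\le j\le\gamma^3n$, we have $\P[Y\ge j]\le(13\gamma)^{dj/20}$.
\end{claim}

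We prove the claim at the end of the section. With~\eqref{eq:constants}, it gives
\begin{equation}\label{eq:moment}
\E\,e^{2KdY^*/\eta}\le1+\sum_{j\ge1}2^{-dj}\le2.
\end{equation}

Put $L=\lceil\eta/p\rceil$. For each $D$ in the sum, fix a maximal subgraph $T$ with maximum degree at most $L$, and call it the \emph{torso} of $D$. Write $t=e(T)\ge1$, and let $S$ be the set of vertices of degree $L$ in $T$. Then $|S|\le2tp/\eta$, and every edge of $D\setminus T$ meets $S$.

Fix $R$ and $T$, and suppose that $R\in\cE_D$ for some $D$ with torso $T$. Every edge of any such $D$ is open. Moreover, every vertex of $S$ has degree at least $d/5$ in $R$, so at most $2\gamma n|S|+nY$ open pairs meet $S$. The sum of $(Kp)^{e(D)-t}$ over all such $D$ is therefore at most
\[
(1+Kp)^{2\gamma n|S|+nY}\le\exp\big[8K\gamma\lambda t/\eta+2KdY\big]\le\exp[\eta\lambda t+2KdY].
\]
By~\eqref{eq:sparse} and~\eqref{eq:constants}, the same sum is also at most $e^{\gamma^3dn}$, so we may replace $Y$ by $Y^*$ in the last bound. Let $\mathcal O_T$ be the event that all edges of $T$ are open. Taking expectations, and then using H\"older's inequality and~\eqref{eq:moment}, we get
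\begin{align}
\sum_D(Kp)^{e(D)}\P[R\in\cE_D]
&\le\sum_T(Kpe^{\eta\lambda})^{t}\,\E\big[\mathbf 1_{\mathcal O_T}\,e^{2KdY^*}\big]\notag\\
&\le2\sum_T(Kpe^{\eta\lambda})^{t}\,\P[\mathcal O_T]^{1-\eta}.\label{eq:holder}
\end{align}

Apply Theorem~\ref{thm:janson} to the sets $\{uw,vw\}$, where $uv\in T$ and $w$ is on the side opposite to $u$ and $v$. We have $\mu\ge t(1-\eta)Nq^2=(1-\eta)^3\lambda t$. A pair $uw$ lies in $\deg_Tu+\deg_Tw\le2L$ of these sets, so $\bar\Delta\le(1+4Lq)\mu\le(1+4\eta+4p)\mu$. Hence
\[
\P[\mathcal O_T]\le\exp\Big[-\frac{(1-\eta)^3\lambda t}{1+4\eta+4p}\Big].
\]
There are at most $(n^2/2)^t$ torsos with $t$ edges, so~\eqref{eq:holder} is at most
\[
2\sum_{t\ge1}\big(Kdn\,e^{-\kappa\lambda}\big)^t,\qquad\text{where}\quad\kappa=\frac{(1-\eta)^4}{1+4\eta+4p}-\eta.
\]
If $d\le\sqrt n\log n$, then $p=o(1)$ and $\kappa\ge1-10\eta$, so $\kappa\lambda\ge\frac32(1+\eps)\log n$ while $dn\le n^{3/2}\log n$. If $d>\sqrt n\log n$, then $\kappa\ge1/5$ and $\lambda\ge2\log^2n$. In both cases $Kdn\,e^{-\kappa\lambda}\le n^{-\eps}$, and the lemma follows. \qed

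\begin{proof}[Proof of Claim~\ref{clm:exc}]
If $Y\ge j$, then one side contains a set $X$ of $\lceil j/2\rceil$ exceptional vertices. There are at most $n^j$ candidates for $X$. Fix one, say $X\subseteq A$, and expose $R-X$. Call $R-X$ \emph{dense} if there are at least $q|A'||B'|/2$ edges between any $A'\subseteq A\setminus X$ and $B'\subseteq B$ with $|A'|,|B'|\ge\gamma n$. Since $qn\ge d$ and $j\le\gamma^3n$, Chernoff's bound shows that this fails with probability at most
\[
4^ne^{-q\gamma^2n^2/8}\le e^{-\gamma^2dn/20}\le e^{-dj/(20\gamma)}\le\gamma^{dj/20}.
\]

Suppose that $R-X$ is dense. Call $x\in X$ \emph{bad} if its degree is at least $h=\lceil d/5\rceil$ and it forms an open pair with at least $\gamma n$ vertices of $A\setminus X$. Every exceptional vertex of $X$ is bad. Given $R-X$, the vertices of $X$ are bad independently.

Condition on $\deg_Rx\ge h$, and choose distinct neighbours $y_1,\dots,y_h$ of $x$ at random. By symmetry, they form a uniformly random sequence of distinct vertices of $B$. Let $A_i$ be the set of vertices of $A\setminus X$ adjacent to none of $y_1,\dots,y_{i-1}$. Call step $i$ \emph{slow} if $|A_i|\ge\gamma n$ and $y_i$ has fewer than $\gamma d/2$ neighbours in $A_i$. By density, fewer than $\gamma n$ choices of $y_i$ make the step slow. So, given the earlier steps, it is slow with probability at most $\gamma n/(|B|-h)\le3\gamma$.

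If $x$ is bad, then $|A_i|\ge\gamma n$ for all $i$, so each step that is not slow removes at least $\gamma d/2$ vertices from $A_i$. There are at most $2n/(\gamma d)\le h/2$ such steps, because $d^2/n\to\infty$. Hence $x$ is bad with probability at most $2^h(3\gamma)^{h/2}\le(12\gamma)^{d/10}$. Altogether,
\[
\P[Y\ge j]\le n^j\big(\gamma^{dj/20}+(12\gamma)^{dj/20}\big)\le(13\gamma)^{dj/20}.\qedhere
\]
\end{proof}

\section{Degree constraints: proof of Lemma~\ref{lem:transfer}}\label{sec:transfer}

Prescribing the degree of a vertex of $W$ gains a factor $O(d^{-1/2})$. The following claim says that deleting the vertex loses only a factor $O(d^{1/2})$.

\begin{claim}\label{clm:delete}
Assume~\eqref{eq:range}. If $1\le s\le N/10$ and $(N-2s)d\le m\le(N-s)d$, then
\[
\psi(N-s,N-s,m)\le(Cd)^s\,\psi(N,N,Nd).
\]
\end{claim}

We first deduce the lemma. We may assume that $\cH_D\ne\emptyset$. Put $s=2|W|$ if $|W|\le N/20$, and $s=N$ otherwise, so that $s\le20|W|$. By~\eqref{eq:sizes}, there is a set $W^+\supseteq W$ of $2s$ vertices with $|A\setminus W^+|=|B\setminus W^+|=N-s$.

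Let $H\sim G_{A,B,p}$ and $R=H^\eta$, so that $R\sim G_{A,B,(1-\eta)p}$. The graph $H$ equals any given member of $\cH_D$ with probability $z^{Nd-e(D)}(1-p)^{|A||B|}\ge z^{-e(D)}\pi_0/g_0$. The sum in the lemma is therefore at most
\[
z^{e(D)}\,\frac{g_0}{\pi_0}\,\P[H\in\cH_D\text{ and }R\in\cE].
\]
Condition on the edges of $R$ that meet $W^+$. These decide whether $R\in\cE$, so it suffices to show that the conditional probability of $H\in\cH_D$ is always at most $C^s\pi_0$.

This probability is zero if some vertex of $W^+$ has degree greater than $d$ in $R$, so suppose that none does. Call a pair in $A\times B$ \emph{undecided} if it meets $W^+$ and is not in $R$. Undecided pairs lie in $H$ independently, with probability $\eta p/(1-p+\eta p)\in[\eta p,p]$. Each $w\in W^+$ lies in $k_w\ge0.9N-d\ge N/10$ of them.

Given an ordering of $[n]$, let $f_w$ be the number of undecided pairs joining $w$ to a later vertex. In a uniformly random ordering, $f_w$ is uniform on $\{0,\dots,k_w\}$, so $\E\log(f_w+1)\ge\log((k_w+1)/e)$. We can therefore fix an ordering with $\prod_{w\in W^+}(f_w+1)\ge(N/30)^{2s}$. Go through $[n]$ in this order, revealing at each vertex the undecided pairs to later vertices. The step at $w\in W^+$ adds a fresh binomial variable with $f_w$ trials to its degree, and settles that degree. So the probability that $\deg_Hw=d-\deg_Dw$ for all $w\in W^+$ is at most
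\begin{equation}\label{eq:degrees}
\prod_{w\in W^+}\frac{O_\eta(1)}{\sqrt{p(f_w+1)}}\le(C/d)^s.
\end{equation}

If $s=N$, then Lemma~\ref{lem:crude} finishes the proof. Otherwise, suppose that the edges revealed so far agree with some member of $\cH_D$. For $H$ to lie in $\cH_D$, the unexposed graph $H-W^+$ must have one particular degree sequence. Since $V(D)\subseteq W^+$, this is the degree sequence of a $d$-regular graph with $2s$ vertices deleted, so its number of edges $m$ is in the range of Claim~\ref{clm:delete}. By that claim and~\eqref{eq:pi}, the sequence has probability at most
\[
\psi(N-s,N-s,m)\cdot O\big(1/\sqrt{Nd}\,\big)\le(Cd)^s\pi_0.
\]
Multiplying by~\eqref{eq:degrees} proves the lemma. \qed

\subsection{Proof of Claim~\ref{clm:delete}}

We need a partial converse to Lemma~\ref{lem:balance}.

\begin{claim}\label{clm:reverse}
Let $\br$ be balanced of length $a$, and suppose that $c_j=c_k=c$, where $j\ne k$ and $0<c<a$. Then
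\[
g(\br,\bc+\be_j-\be_k)\ge\Big(1-\frac a{c(a-c)}\Big)g(\br,\bc).
\]
\end{claim}

\begin{proof}
We may assume that $g(\br,\bc)>0$. In a uniformly random matrix with sums $(\br,\bc)$, let $S$ and $S'$ be the supports of columns $j$ and $k$, and let $U=|S\setminus S'|$. Fix the other columns, as in Lemma~\ref{lem:balance}. Changing the two sums changes the number of completions from $\binom{2U}U$ to $\binom{2U}{U+1}$. Hence $g(\br,\bc+\be_j-\be_k)/g(\br,\bc)\ge1-\E\frac1{U+1}$.

Given $(S,S')$, replace an element $x\in S\cap S'$ of $S'$ by some $y\notin S\cup S'$. The sums that the other columns must supply to rows $x$ and $y$ change from $(r_x-2,r_y)$ to $(r_x-1,r_y-1)$. Since $r_y>r_x-2$, Lemma~\ref{lem:balance} shows that the new pair of supports is at least as likely as the old one. A pair with $U=i$ allows $(c-i)(a-c-i)$ such moves, and a pair with $U=i+1$ results from $(i+1)^2$ of them. Therefore
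\[
(c-i)(a-c-i)\,\P[U=i]\le(i+1)^2\,\P[U=i+1].
\]
Divide by $i+1$ and sum over $i$. As $(c-i)(a-c-i)=c(a-c)-i(a-i)$, we obtain
\[
c(a-c)\,\E\frac1{U+1}\le\E\Big[U+\frac{U(a-U)}{U+1}\Big]\le a.\qedhere
\]
\end{proof}

Call $(a,b,m)$ \emph{admissible} if $0.9N\le a,b\le N$ and $0.8Nd\le m\le d\min\{a,b\}$. For such a triple, fix balanced sums $(\br,\bc)$ and take a uniformly random $a\times b$ matrix $M$ with these sums. All the sums lie between $0.8d-1$ and $d$, and $d\le\frac89\min\{a,b\}$. We first show the following.
\begin{itemize}
\item[$(*)$] If two sets of $r_i$ columns differ by exchanging one column for another, then their probabilities of being the support of row $i$ agree up to a factor $1+O(1/d)$.
\end{itemize}
If the two exchanged columns have equal sums, this holds by symmetry. Otherwise their sums are $c+1$ and $c$. The other $a-1$ rows must then supply them with $(c,c)$ in one case and $(c+1,c-1)$ in the other, so $(*)$ follows from Lemma~\ref{lem:balance} and Claim~\ref{clm:reverse}.

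\medskip
\noindent\emph{Adding a one.} Summing $(*)$ over supports shows that any two entries in a row of $M$ have the same probability of being $1$, up to a factor $1+O(1/d)$. By transposition the same holds in columns. So every entry is $1$ with probability $(1+O(1/d))\rho$, where $\rho=m/(ab)\le8/9$, and is $0$ with probability $(1+O(1/d))(1-\rho)$.

Suppose that $(a,b,m+1)$ is also admissible, and let row $i$ and column $j$ have smallest sums. Then $(\br+\be_i,\bc+\be_j)$ are balanced. The matrices with these new sums and a $1$ at $(i,j)$ correspond bijectively to those with sums $(\br,\bc)$ and a $0$ there. Hence $(m+1)\,g(a,b,m+1)=(1+O(1/d))(ab-m)\,g(a,b,m)$, that is,
\begin{equation}\label{eq:addone}
\psi(a,b,m+1)=(1+O(1/d))\,\psi(a,b,m).
\end{equation}

\noindent\emph{Deleting a row.} Take a row of $M$, with sum $r$. Any two $r$-sets of columns differ by at most $d$ exchanges, so by $(*)$ all $\binom br$ supports are equally likely up to a constant factor. A support consisting of $r$ columns with largest sums leaves balanced sums for the rest of the matrix. Thus $g(a,b,m)=\Omega\big(\binom br\,g(a-1,b,m-r)\big)$. Moreover,
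\[
\frac{\binom br\binom{ab-b}{m-r}}{\binom{ab}m}
=\frac{\P[\mathrm{Bin}(b,\rho)=r]\;\P[\mathrm{Bin}(ab-b,\rho)=m-r]}{\P[\mathrm{Bin}(ab,\rho)=m]}=\Theta(d^{-1/2}),
\]
since each value is within $1$ of the corresponding mean, and the variances have orders $d$, $Nd$, and $Nd$. It follows that
\begin{equation}\label{eq:deleterow}
\psi(a-1,b,m-r)\le C\sqrt d\;\psi(a,b,m),
\end{equation}
and likewise for columns.

\medskip
Now start from $(N,N,Nd)$ and delete $s$ rows and $s$ columns in this way. All row and column sums stay at most $d$, and at most $2sd$ ones are lost, so every triple on the way is admissible. We reach $(N-s,N-s,m')$ with $(N-2s)d\le m'\le(N-s)d$, and by~\eqref{eq:deleterow} the value of $\psi$ grows by a factor of at most $(Cd)^s$. Passing from $m'$ to $m$ takes at most $sd$ applications of~\eqref{eq:addone}, which cost a further factor $e^{O(s)}$. This proves Claim~\ref{clm:delete}. \qed

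\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s, and V. T. S\'os. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BMSW} J. Balogh, R. Morris, W. Samotij, and L. Warnke. The typical structure of sparse $K_{r+1}$-free graphs. \emph{Trans. Amer. Math. Soc.} 368 (2016), 6439--6485.

\bibitem{DG} G. DeCamillis and P. Gao. When are random regular triangle-free graphs bipartite? arXiv:2609.17958, 2026.

\bibitem{EKR} P. Erd\H{o}s, D. J. Kleitman, and B. L. Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II}, 19--27. Accad. Naz. Lincei, 1976.

\bibitem{GKRS} S. Gerke, Y. Kohayakawa, V. R\"odl, and A. Steger. Small subsets inherit sparse $\eps$-regularity. \emph{J. Combin. Theory Ser. B} 97 (2007), 34--56.

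\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{JPP} M. Jenssen, W. Perkins, and A. Potukuchi. On the evolution of structure in triangle-free graphs. arXiv:2312.09202.

\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LMT} J. Larkin, B. D. McKay, and F. Tian. Subgraphs in random graphs with specified degrees and forbidden edges. arXiv:2510.24276.

\bibitem{LW} A. Liebenau and N. Wormald. Asymptotic enumeration of digraphs and bipartite graphs by degree sequence. \emph{Random Structures Algorithms} 62 (2023), 259--286.

\bibitem{Luc} T. {\L}uczak. On triangle-free random graphs. \emph{Random Structures Algorithms} 16 (2000), 260--276.

\bibitem{MWW} B. D. McKay, N. C. Wormald, and B. Wysocka. Short cycles in random regular graphs. \emph{Electron. J. Combin.} 11 (2004), \#R66.

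\bibitem{OPT} D. Osthus, H. J. Pr\"omel, and A. Taraz. For which densities are random triangle-free graphs almost surely bipartite? \emph{Combinatorica} 23 (2003), 105--150.

\bibitem{PS} H. J. Pr\"omel and A. Steger. On the asymptotic structure of sparse triangle free graphs. \emph{J. Graph Theory} 21 (1996), 137--151.

\bibitem{Sap} A. A. Sapozhenko. On the number of independent sets in expanders. \emph{Discrete Math. Appl.} 11 (2001), 155--161.

\end{thebibliography}

\end{document}
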